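\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Vickrey Prices and Sharp Valuation Bounds\\ in Sequential English Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\citet{kkp} bound the valuations of losing bidders in sequential English auctions whose objects strictly decline in quality. Their bound diverges as the objects become alike. Under their two behavioral assumptions, we find the exact set of admissible valuations for every order of sale. We then obtain a much stronger bound when bidders are not over-optimistic on average and values are independent given the public record. For weakly declining qualities, each price is at least the conditional expectation of the Vickrey price, less one bid increment per remaining object. The earlier bound is the first term of this inequality. The new bound is attained, is informative for identical objects, and has a version for every order of sale. Neither added assumption can be dropped in general. Finally, when complete bidding records are observed, we characterize the sharp identified set for the valuation distribution by linear conditions that separate across bidders.
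\end{abstract}

\section{Introduction}\label{sec:intro}

Wholesale car yards and online platforms sell similar objects one after another, often to buyers who need only one. A low price in such a market has two readings. The losers may not have cared much for the object, or they may have expected to do better later. A researcher who is unwilling to solve the dynamic game needs some other way to limit the second explanation. How high can a bidder's valuation be, given that she let the object go?

\citet{kkp}, henceforth KKP, answer this question in an incomplete model in the spirit of \citet{ht}. Bidder $i$ values object $k$ at $\theta_i\phi_k$. She never bids more than this, and she lets a rival win only if waiting is at least as good as beating the price $b_k$ by the increment $\Delta$. Theorem~1 of KKP states that if $\phi_1>\dots>\phi_K$, then every loser in a period $k<K$ satisfies
\begin{equation}\label{eq:kkp}
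(\phi_k-\phi_{k+1})\,\theta_i\le b_k+\Delta .
\end{equation}
Under a dominance condition that involves the unobserved $\theta_i$, the right side can be lowered to $b_k-p_{k+1}$, where $p_{k+1}$ is the next opening price. The result has three limitations. It restricts the order of sale. It loses all content as $\phi_{k+1}$ approaches $\phi_k$. It is also slack at competitive prices, so it lacks the property of the static Haile--Tamer bounds of closing on the truth in a button auction.

We strengthen this theorem in three steps. First, we keep the behavioral assumptions of KKP and remove both the ordering and the dominance condition. Theorem~\ref{thm:exact} gives the exact set of values compatible with a bidder's history. Corollary~\ref{cor:pointwise} turns it into a lower bound on the valuation distribution. The argument is elementary, and it shows that the failure of \eqref{eq:kkp} for identical objects cannot be repaired while beliefs are arbitrary.

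Second, we prove our main result, Theorem~\ref{thm:vickrey}. Suppose that bidders do not overestimate the value of waiting on average, and that values are independent given the public record, as they are when bidders take turns in the open. For $\phi_1\ge\dots\ge\phi_K$ and $\phi_{K+1}=0$, the theorem gives
\begin{equation}\label{eq:headline}
\E\Bigg[\sum_{t=k}^{K}(\phi_t-\phi_{t+1})\,\theta^{t+1:N}\;\Bigg|\;\text{record through period }k\Bigg]\le b_k+(K-k+1)\Delta ,
\end{equation}
where $\theta^{j:N}$ is the $j$th highest of the $N$ values. The sum is the Vickrey price of object $k$, and \eqref{eq:kkp} controls only its first term. We assume neither equilibrium nor efficiency, and a winner need not have been wise to buy. The theorem covers every order of sale and also bounds individual valuations. Inequality \eqref{eq:headline} is attained, including the coefficient on $\Delta$ (Proposition~\ref{prop:tight}). With no increment or opening prices, we also determine exactly the declining sequences for which it survives without conditional independence (Proposition~\ref{prop:dichotomy}).

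Third, Theorem~\ref{thm:sharp} describes everything that complete bidding records reveal about the valuation distribution, with or without the restriction on beliefs. The identified set is convex. Sharp pointwise bounds solve finite linear programs whenever beliefs are unrestricted or qualities weakly decline.

The paper draws on two literatures. In auction theory, \citet{weber} and \citet{knw} study equilibria of sequential sales of identical and of depreciating objects. \citet{leonard} identifies Vickrey payments with the lowest competitive prices of an assignment market, and \citet{dgs} approximate these prices to within a multiple of the increment. The idea of chaining no-envy inequalities to bound prices below by Vickrey payments comes from the complete-information analyses of position auctions by \citet{eos} and \citet{varian}. In our setting the inequalities point only forward in time and hold only in expectation, given private information. Proposition~\ref{prop:dichotomy} shows that chaining can then fail.

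In econometrics, \citet{cr} characterize identified sets in static English auctions by random-set inequalities, and KKP adapt that approach to sequences. Replacing expected by realized payoffs is the device behind the moment inequalities of \citet{pphi}. \citet{lz} recover values from equilibrium menus of outcomes, and \citet{stz} obtain linear programs from Bayes correlated equilibrium. The work closest to Theorem~\ref{thm:sharp} is \citet{fl}, who bound value distributions from bargaining offers under weak behavioral and informational assumptions. The proof of that theorem uses the bi-martingale structure of \citet{ah}, in a form related to the sequence form of \citet{vs}.

Section~\ref{sec:model} sets out the model, Section~\ref{sec:id} contains the results, and Section~\ref{sec:conclusion} lists what remains open. Proofs are collected in the appendix.

\section{The Incomplete Model}\label{sec:model}

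We use the environment of KKP. One object is offered in each period $k=1,\dots,K$. There are $N>K$ risk-neutral bidders, each of whom stays until she has bought one object or the sale ends. Bidder $i$ values object $k$ at $\theta_i\phi_k$. The $\theta_i$ are i.i.d.\ with distribution $F$, whose support lies in $\Theta=[0,\bar\theta]$. The qualities $\phi_k>0$ and opening prices $p_k\ge0$ are known to everyone and are independent of the $\theta_i$. We condition on them throughout, so bounds from different catalogs can be intersected.

The minimum raise is $\Delta\ge0$, jump bids are allowed, and object $k$ cannot be bought for less than $p_k+\Delta$. Let $b_k$ be its price, with $b_k=p_k$ if it is unsold. Prices are bounded. Let $R_k$ be the set of bidders who have bought nothing by the end of period $k$; we call them the losers of that period. Bidder $i$'s realized payoff $u_i$ is $\theta_i\phi_t-b_t$ if she buys object $t$ and zero if she buys nothing. Her highest bid in period $k$ is $b_{i,k}$ (zero if she makes none), and $\eta_i=\max_k b_{i,k}/\phi_k$.

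A loser's perceived value of waiting is
\begin{equation}\label{eq:W}
W_{i,k}=\sum_{t>k}\lambda_{t}\,(\theta_i\phi_t-q_{t}),\qquad \lambda_t\ge0,\quad \sum_{t>k}\lambda_t\le1,\quad q_t\ge p_t+\Delta .
\end{equation}
Here $\lambda_t$ is her subjective probability of buying object $t$ and $q_t$ is the price she then expects. These beliefs may vary freely with the bidder, the period and her information. The continuation payoff of KKP, including its supply uncertainty, has this form. Their behavioral assumptions are the following.

\begin{assumption}[No overbidding]\label{a:bid}
$b_{i,k}\le\theta_i\phi_k$ for all $i$ and $k$.
\end{assumption}

\begin{assumption}[Opportunity cost]\label{a:opp}
$\theta_i\phi_k-b_k-\Delta\le W_{i,k}$ for all $k$ and $i\in R_k$.
\end{assumption}

Some results use two more assumptions. Let $H_k$ be the public record at the end of period $k$, a random element of a standard Borel space. It contains $H_{k-1}$, the price $b_k$ and the buyer's identity, and it may contain losing bids or other announcements. A \emph{play} is a joint distribution of values, bids, records and beliefs.

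\begin{assumption}[No over-optimism]\label{a:belief}
$\E[W_{i,k}\mid\theta_i,H_k]\le\E[u_i\mid\theta_i,H_k]$ for all $k$ and $i\in R_k$.
\end{assumption}

\begin{assumption}[Conditional independence]\label{a:ci}
For each $k$, the values $\theta_1,\dots,\theta_N$ are independent given $H_k$.
\end{assumption}

Assumption~\ref{a:belief} holds if $W_{i,k}$ is a correct expectation given any information that includes $(\theta_i,H_k)$. It also permits pessimism and unbiased mistakes. It does not say that anyone bids optimally. Assumption~\ref{a:ci} follows from independence of the values when bidders move publicly and in turn, each acting on her own value and the record (Lemma~\ref{lem:product}).

\section{Identification}\label{sec:id}

Write $\theta^{j:N}$ for the $j$th highest value overall and $\theta_R^{(j)}$ for the $j$th highest in a set $R$ of bidders. Define
\[
\bar\phi_t=\max_{s\ge t}\phi_s,\qquad \bar\phi_{K+1}=0,\qquad d_t=\bar\phi_t-\bar\phi_{t+1}\ge0,\qquad V_k=\sum_{t=k}^K d_t\,\theta^{t+1:N}.
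\]
Period $k$ is \emph{leading} if $\phi_k=\bar\phi_k$, that is, if no better object is still to come. When qualities weakly decline, every period is leading and $V_k$ is the Vickrey price of object $k$.

\subsection{Bounds on Individual Valuations}

Two periods suffice to show what is at stake. Let $\Delta=p_1=p_2=0$ and $\phi_1\ge\phi_2$. A loser with arbitrary beliefs may expect to receive the second object for free, and then \eqref{eq:kkp} is all that Assumption~\ref{a:opp} says about her first-period loss. In fact she cannot buy it for less than $\phi_2Y$, where $Y$ is the value of her strongest remaining rival. So $u_i\le\phi_2(\theta_i-Y)^+$, and Assumption~\ref{a:belief} gives
\[
(\phi_1-\phi_2)\theta_i+\phi_2\,\E[\min\{\theta_i,Y\}\mid\theta_i,H_1]\le b_1 .
\]
The new term does not vanish at $\phi_1=\phi_2$. Longer sequences are harder, because the rivals who hold up later prices can themselves wait.

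We first settle the case of arbitrary beliefs. Put
\[
a_k=\max\left\{\frac{b_k+\Delta}{\phi_k},\ \max_{t>k:\,\phi_t<\phi_k}\frac{b_k-p_t}{\phi_k-\phi_t}\right\},\qquad
a_k'=\min_{t>k:\,\phi_t>\phi_k}\frac{p_t-b_k}{\phi_t-\phi_k},
\]
with $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. Let $A_k=\Theta$ if some $t>k$ has $\phi_t\ge\phi_k$ and $p_t\le b_k$. Otherwise let $A_k=\{x\in\Theta: x\le a_k\text{ or }x\ge a_k'\}$.

\begin{theorem}[Exact bounds with arbitrary beliefs]\label{thm:exact}
Fix any qualities, opening prices and bids. There are beliefs under which Assumptions~\ref{a:bid}--\ref{a:opp} hold if and only if, for every $i$,
\[
\theta_i\in S_i\equiv[\eta_i,\bar\theta]\cap\bigcap_{k:\,i\in R_k}A_k .
\]
For Assumption~\ref{a:opp} alone, the same holds with $\eta_i$ replaced by zero.
\end{theorem}

With strictly declining qualities, a loser satisfies $\theta_i\le a_k$, and each term in $a_k$ is at most $(b_k+\Delta)/(\phi_k-\phi_{k+1})$. The refined bound of KKP is the term $t=k+1$; taking the maximum over all terms removes the need for their dominance condition. A winner inherits the restrictions from her earlier losses. If a better object is coming with a high opening price, a loss can exclude an intermediate range of values. If an equally good object is coming with a low opening price, a loss excludes nothing.

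To go further, fix a look-ahead date $L\le K$. For $0\le k\le L$ and $x\ge0$, define
\begin{equation}\label{eq:U}
U_k(x;R)=x\bar\phi_{L+1}+\sum_{t=k+1}^{L}d_t\big(x-\theta_R^{(t-k)}\big)^+ .
\end{equation}
For $L=K$ and declining qualities, this is the Vickrey payoff of a bidder with value $x$ who competes against $R$ for objects $k+1,\dots,K$.

\begin{lemma}[Bound on the value of waiting]\label{lem:wait}
Under Assumptions~\ref{a:opp}--\ref{a:ci}, for $1\le k\le L$, almost surely:
\begin{enumerate}
\item[(a)] $\E[u_i\mid\theta_i,H_k]\le\E[U_k(\theta_i;R_k\setminus i)\mid\theta_i,H_k]+(L-k)\Delta$ for every $i\in R_k$;
\item[(b)] $x\phi_k-b_k\le\E[U_{k-1}(x;R_k)\mid H_k]+(L-k+1)\Delta$ for every $x\ge0$.
\end{enumerate}
\end{lemma}

The two parts are proved together by backward induction. Assumption~\ref{a:opp} concerns only values that a loser might have. The main step extends it to all $x$, and hence to the winner, whose behavior is unrestricted.

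\begin{theorem}[Vickrey bound]\label{thm:vickrey}
Under Assumptions~\ref{a:opp}--\ref{a:ci}, for any order of sale and all $k\le L\le K$, the following hold almost surely.
\begin{enumerate}
\item[(a)] Every $i\in R_k$ satisfies
\begin{equation}\label{eq:individual}
(\phi_k-\bar\phi_{k+1})\theta_i+\sum_{t=k+1}^{L}d_t\,\E\Big[\min\big\{\theta_i,\theta^{(t-k)}_{R_k\setminus i}\big\}\,\Big|\,\theta_i,H_k\Big]\le b_k+(L-k+1)\Delta .
\end{equation}
\item[(b)] For every $x\ge0$,
\begin{equation}\label{eq:allx}
x(\phi_k-\bar\phi_{L+1})-b_k-(L-k+1)\Delta\le\sum_{t=k}^{L}d_t\,\E\big[(x-\theta^{t+1:N})^+\mid H_k\big].
\end{equation}
\item[(c)] If period $k$ is leading, then
\begin{equation}\label{eq:floor}
\sum_{t=k}^{L}d_t\,\E[\theta^{t+1:N}\mid H_k]\le b_k+(L-k+1)\Delta .
\end{equation}
\end{enumerate}
\end{theorem}

For declining qualities, \eqref{eq:individual} with $L=k$ is \eqref{eq:kkp}. Each further period of look-ahead adds one term on the left at the cost of one increment, and \eqref{eq:floor} with $L=K$ is \eqref{eq:headline}. If losing bids are recorded and Assumption~\ref{a:bid} holds, each rival's value in \eqref{eq:individual} may be replaced by its lower bound $\max_{s\le k}b_{j,s}/\phi_s$. The expectation then disappears, leaving an inequality in $\theta_i$ and observed bids.

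\subsection{Bounds on the Distribution of Valuations}

Let $\Gamma_k(u)=\sum_{j=0}^{k}\binom Nj(1-u)^ju^{N-j}$. This function is strictly increasing on $[0,1]$ for $k<N$, and $\theta^{k+1:N}$ has distribution function $\Gamma_k(F)$. Let $\alpha_k$ be the largest point of $A_1\cap\dots\cap A_k$.

\begin{corollary}[Arbitrary beliefs]\label{cor:pointwise}
Under Assumption~\ref{a:opp}, for every $x\in(0,\bar\theta]$,
\begin{equation}\label{eq:pointwise}
\Pr(\theta_i<x)\ge\max_{k\le K}\Gamma_k^{-1}\big(\Pr(\alpha_k<x)\big).
\end{equation}
Suppose that all objects sell and that either $\phi_k$ or $p_k$ is nonincreasing in $k$. Then, for each $x$, equality holds in some play that satisfies Assumption~\ref{a:opp} and has the observed distribution of $(b_1,\dots,b_K)$.
\end{corollary}

The use of rank $k+1$ in period $k$ is from Remark~2 of KKP. The gain comes from the exact sets $A_k$, and from intersecting them within a sequence before taking probabilities. The sharpness claim refers to price data and to Assumption~\ref{a:opp} alone, which is the behavioral hypothesis of KKP's theorem.

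\begin{corollary}[Vickrey moment inequalities]\label{cor:moment}
Under Assumptions~\ref{a:opp}--\ref{a:ci}, for all $k\le L\le K$ and $x\ge0$,
\begin{equation}\label{eq:moment}
\E\Big[\big(x(\phi_k-\bar\phi_{L+1})-b_k-(L-k+1)\Delta\big)^+\Big]\le\sum_{t=k}^{L}d_t\int_0^x\Gamma_t(F(v))\,dv .
\end{equation}
Suppose also that $\Delta=0$, period $1$ is leading, $\E b_1=\E V_1$, and $\min_i b_{i,1}=\phi_1\theta^{N:N}$. Then Assumption~\ref{a:bid} and \eqref{eq:moment} point identify $F$ from first-period bids alone.
\end{corollary}

Inequality \eqref{eq:moment} requires only the distribution of one price, and no period has to be discarded. For identical objects with $\phi_k=1$ and $\Delta=0$, it says that every $b_k$ dominates $\theta^{K+1:N}$ in the sense of second-order stochastic dominance.

To see when the second part applies, let qualities strictly decline, let $F$ be continuous, and set $\Delta$ and the opening prices to zero. Run the first sale as a button auction with the following rule, adapted from \citet{eos}. While $j$ bidders are active, bidder $i$ plans to quit at $(\phi_1-\phi_j)\theta_i+V_j$, where $\phi_j=V_j=0$ for $j>K$. The term $V_j$ involves only values revealed by earlier exits. Bidders leave in order of value, the first at $\phi_1\theta^{N:N}$, and $b_1=V_1$. Our first-period bounds therefore close on $F$. The bound \eqref{eq:kkp} exceeds the runner-up's value by $V_2/(\phi_1-\phi_2)$. For ten bidders with values uniform on $[0,1]$ and two objects of qualities $1$ and $0.8$, that bound has mean $41/11$, while the runner-up's value has mean $9/11$. In the same example, \eqref{eq:individual} with observed bids returns her value exactly.

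\subsection{Tightness and Robustness}

The next result shows that the constants in \eqref{eq:floor} cannot be improved.

\begin{prop}[Tightness]\label{prop:tight}
Let opening prices be zero and $L=K$. In each case below and for every $F$, there is a play satisfying Assumptions~\ref{a:bid}--\ref{a:ci} with the following property. On the event $\mathcal E$ and in every leading period, \eqref{eq:floor} is an equality, and so is \eqref{eq:individual} for the strongest loser.
\begin{enumerate}
\item[(a)] $\Delta=0$, the order is arbitrary, and $\mathcal E$ is the event that $\phi_k\theta^{s+1:N}\le V_k$ whenever $k$ is leading and $s>k$ is not.
\item[(b)] $\Delta>0$, qualities strictly decline, and $\mathcal E$ is the event that $d_K\theta^{K+1:N}\ge2\Delta$ and $d_t(\theta^{t+1:N}-\theta^{t+2:N})\ge\Delta$ for all $t<K$.
\end{enumerate}
In case (a), $\mathcal E$ is certain if qualities weakly decline. It has positive probability for every order of distinct qualities if $F$ has support $\Theta$.
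\end{prop}

Assumption~\ref{a:belief} cannot be removed. Take identical objects, zero opening prices, $\Delta=0$ and announced values. By Theorem~\ref{thm:exact}, the other three assumptions then allow the first $K-1$ objects to go for nothing. The assumption can be relaxed, however. If it fails by at most $\varepsilon$, the proof of Theorem~\ref{thm:vickrey} goes through with $\Delta+\varepsilon$ in place of $\Delta$.

Assumption~\ref{a:ci} may fail if values are correlated. It may also fail if the auctioneer displays only a summary of the bidding, as in the Korean market studied by KKP. We can say exactly when it is dispensable.

\begin{prop}[Dependent values]\label{prop:dichotomy}
Let $\Delta$ and the opening prices be zero, let qualities weakly decline, and fix $k<K$.
\begin{enumerate}
\item[(a)] If $\phi_k=\phi_{K-1}$, then Assumptions~\ref{a:bid}--\ref{a:belief} imply $\E[V_k\mid H_k]\le b_k$, whatever the joint distribution of the values.
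\item[(b)] If $\phi_k>\phi_{K-1}$, some play with i.i.d.\ values satisfies Assumptions~\ref{a:bid}--\ref{a:belief} and has $\E[V_k\mid H_k]>b_k$ with positive probability.
\end{enumerate}
\end{prop}

Part (a) covers two declining objects, and any number of identical objects.

\subsection{The Sharp Identified Set}

The preceding inequalities need not exhaust the data. We now characterize the identified set when the researcher sees the complete record of an open auction.

\begin{assumption}[Recorded turns]\label{a:tree}
The records form a finite tree whose nodes list all moves, including bids and passes, in order. At each nonterminal node $h$ one agent, determined by $h$, moves. Given $h$ and all values, the law of a bidder's move depends only on $h$ and her own value. The law of the auctioneer's move depends only on $h$.
\end{assumption}

This assumption formalizes the premise that bidders do not know their rivals' values. It allows arbitrary asymmetric and mixed strategies, but it excludes coordination through unrecorded signals.

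The data give the probability $Q(h)$ of reaching each node, and we delete nodes with $Q(h)=0$. The record $H_k$ is the node at which period $k$ closes. A leaf $e$ determines the set $S_i(e)$ of Theorem~\ref{thm:exact} and the payoff $u_i(x,e)$ of bidder $i$ when her value is $x$. For each bidder $i$, consider the following conditions on probability measures $\mu_{i,h}$ on $\Theta$.
\begin{enumerate}
\item[(C1)] At the root, $\mu_{i,h}=F$. If $i$ moves at $h$, then $Q(h)\mu_{i,h}=\sum_{h'}Q(h')\mu_{i,h'}$, summing over the children $h'$ of $h$. If another agent moves, then $\mu_{i,h'}=\mu_{i,h}$ for every child $h'$.
\item[(C2)] At every leaf, $\mu_{i,e}(S_i(e))=1$.
\item[(C3)] At every node $h$ that closes a period $k$ with $i\in R_k$, the signed measure
\[
\sum_{\text{leaves } e\text{ extending }h}Q(e)\,\big[u_i(x,e)-x\phi_k+b_k+\Delta\big]\,\mu_{i,e}(dx)
\]
is nonnegative.
\end{enumerate}

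\begin{lemma}[Separation across bidders]\label{lem:product}
Under Assumption~\ref{a:tree}, the law of the values given node $h$ is a product $\prod_i\mu_{i,h}$ whose factors satisfy (C1). In particular, Assumption~\ref{a:ci} holds. Conversely, any measures satisfying (C1) for all $i$ arise in this way from strategies that generate $Q$.
\end{lemma}

Fix $x_0\in\Theta$. Each $S_i(e)$ is a union of at most $K+1$ closed intervals. Let $G$ be the finite set consisting of $0$, $x_0$ and the left endpoints of all these intervals.

\begin{theorem}[Sharp bounds]\label{thm:sharp}
Maintain Assumption~\ref{a:tree}, and in (b) and (c) suppose that the identified set is nonempty.
\begin{enumerate}
\item[(a)] For any order of sale, $F$ can generate $Q$ under Assumptions~\ref{a:bid}--\ref{a:opp} if and only if (C1)--(C2) have a solution for each bidder. It can do so under Assumptions~\ref{a:bid}--\ref{a:ci} if and only if (C1)--(C3) have a solution for each bidder. Both identified sets are convex.
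\item[(b)] Under Assumptions~\ref{a:bid}--\ref{a:opp} with any order, or Assumptions~\ref{a:bid}--\ref{a:ci} with weakly declining qualities, the identified set for $\Pr(\theta_i\ge x_0)$ is a closed interval. Its endpoints are the values of the two finite linear programs obtained by restricting all measures to $G$.
\item[(c)] Under Assumptions~\ref{a:bid}--\ref{a:ci} with any order, the largest value of $\Pr(\theta_i\ge x_0)$ is attained. It is the limit as $n\to\infty$ of the maxima over measures on $G\cup\{j\bar\theta/n:0\le j\le n\}$, when $\bar\phi_1\bar\theta/n$ is added to the bracket in (C3).
\end{enumerate}
\end{theorem}

The programs in (b) have size polynomial in $N$, $K$ and the number of nodes, although the tree itself may be large. The random-set characterization in KKP uses ordered final bids and involves uncountably many inequalities that are nonlinear in $F$.

Assumption~\ref{a:tree} and the order of moves can strictly shrink that set. Take $N=2$, $K=1$, $\phi_1=\Delta=1$, $p_1=0$ and $\bar\theta=3$. A coin selects one bidder to open at $1$. The other raises to $2$ and wins with probability $1/4$, and otherwise passes. The ordered final bids are compatible with values $2$ and $3$ being equally likely: let the raise occur exactly when both values are $3$. But (C1) says that the second bidder's value has law $F$ when her turn comes, and (C2) says that it is at most $2$ when she passes. Hence $\Pr(\theta_i\ge3)\le1/4$.

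\section{Conclusion}\label{sec:conclusion}

The option to wait is worth only as much as competition for later objects allows. If beliefs may ignore that competition, Theorem~\ref{thm:exact} is the most that can be said about a bidder's value. If beliefs respect it on average and bidding is open, the opportunity-cost restriction yields the whole Vickrey price rather than its first term.

Several questions remain. We do not claim that \eqref{eq:allx} is tight in periods that are not leading. Our sharp set under Assumption~\ref{a:belief} requires complete records, and we have no counterpart for price data alone. Estimation and inference based on \eqref{eq:moment} are also left for future work.

\appendix

\section{Technical Proofs}

We abbreviate $\theta^{j:N}$ to $\theta^j$. Ranks are defined with ties broken by label unless stated otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
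Assumption~\ref{a:bid} is equivalent to $\theta_i\ge\eta_i$. By \eqref{eq:W}, the largest possible $W_{i,k}$ is
\[
\max\Big\{0,\ \max_{t>k}(\theta_i\phi_t-p_t-\Delta)\Big\}.
\]
It is attained by $\lambda=0$, or by $\lambda_t=1$ and $q_t=p_t+\Delta$ for a maximizing $t$. Beliefs can be chosen separately for each $(i,k)$. Hence Assumption~\ref{a:opp} can be met if and only if, for each $k$ and $i\in R_k$, either $\theta_i\phi_k\le b_k+\Delta$ or
\[
\theta_i(\phi_k-\phi_t)\le b_k-p_t\quad\text{for some }t>k .
\]
If some $t>k$ has $\phi_t\ge\phi_k$ and $p_t\le b_k$, this holds on all of $\Theta$. Otherwise periods with $\phi_t=\phi_k$ contribute no solutions, and periods with $\phi_t>\phi_k$ contribute $\theta_i\ge a_k'$. The remaining alternatives contribute $\theta_i\le a_k$. The solution set is therefore $A_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wait}]
Assumptions~\ref{a:opp} and \ref{a:belief} enter only through their consequence
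\begin{equation}\label{eq:interim}
\theta_i\phi_k-b_k-\Delta\le\E[u_i\mid\theta_i,H_k],\qquad i\in R_k .
\end{equation}
If $R'$ is obtained from $R$ by deleting at most one bidder, then $\theta_{R'}^{(j)}\ge\theta_R^{(j+1)}$. Comparing \eqref{eq:U} term by term gives
\begin{equation}\label{eq:delete}
U_k(x;R')\le U_{k-1}(x;R).
\end{equation}
Part (a) holds at $k=L$, because prices are nonnegative and so $u_i\le\theta_i\bar\phi_{L+1}$ for $i\in R_L$. Two steps complete the induction.

\emph{Step 1: (a) at $k$ implies (b) at $k$.} Take a regular conditional distribution given $H_k$ and fix a record $h$ outside a null set. Then $R_k$ and $b_k$ are fixed, and the values are independent with laws $\mu_j$. Define the continuous function
\[
f(x)=x\phi_k-b_k-(L-k+1)\Delta-\E[U_{k-1}(x;R_k)\mid h],\qquad x\ge0 .
\]
Let $j\in R_k$. By Assumption~\ref{a:ci}, conditioning on $\theta_j$ does not alter the law of the other values. So \eqref{eq:interim} and (a) give, for $\mu_j$-almost every $x$,
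\[
x\phi_k-b_k-(L-k+1)\Delta\le\E[U_k(x;R_k\setminus j)\mid h]\le\E[U_{k-1}(x;R_k)\mid h],
\]
where the last step is \eqref{eq:delete}. Also $f(0)\le0$. By continuity, $f\le0$ on the compact set
\[
T=\{0\}\cup\bigcup_{j\in R_k}\operatorname{supp}\mu_j .
\]
Every order statistic of $R_k$ lies in $T$ almost surely. By \eqref{eq:U}, $f$ is therefore affine on the closure of each component of $[0,\infty)\setminus T$. A bounded component has both endpoints in $T$, so $f\le0$ there. The unbounded component has its left endpoint in $T$, and on it $f$ has slope
\[
\phi_k-\bar\phi_{L+1}-\sum_{t=k}^Ld_t=\phi_k-\bar\phi_k\le0 .
\]
Thus $f\le0$ everywhere, which is (b).

\emph{Step 2: (a) and (b) at $k\ge2$ imply (a) at $k-1$.} Let $i\in R_{k-1}$. We claim that
\begin{equation}\label{eq:step}
\E[u_i\mid\theta_i,H_k]\le\E[U_{k-1}(\theta_i;R_{k-1}\setminus i)\mid\theta_i,H_k]+(L-k+1)\Delta .
\end{equation}
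The record $H_k$ shows whether $i$ bought object $k$. If she did, then $u_i=\theta_i\phi_k-b_k$ and $R_k=R_{k-1}\setminus i$. Evaluate (b) at $x=\theta_i$. Since $\theta_i$ is independent of the values in $R_k$ given $H_k$, the result is \eqref{eq:step}. If she did not, then $R_k\setminus i$ is $R_{k-1}\setminus i$ less at most one bidder, and \eqref{eq:step} follows from (a) and \eqref{eq:delete}. Taking expectations in \eqref{eq:step} given $(\theta_i,H_{k-1})$ yields (a) at $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vickrey}]
For (a), combine \eqref{eq:interim} with Lemma~\ref{lem:wait}(a). Then use $(x-y)^+=x-\min\{x,y\}$ and $\bar\phi_{L+1}+\sum_{t=k+1}^Ld_t=\bar\phi_{k+1}$. For (b), at most $k$ bidders are missing from $R_k$, so $\theta_{R_k}^{(t-k+1)}\ge\theta^{t+1}$; substitute this into Lemma~\ref{lem:wait}(b). For (c), set $x=\bar\theta$ in (b). In a leading period $\phi_k-\bar\phi_{L+1}=\sum_{t=k}^Ld_t$, so the terms in $\bar\theta$ cancel.
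\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pointwise}]
The set $R_k$ has at least $N-k$ members, each of whom lost in periods $1,\dots,k$. Theorem~\ref{thm:exact} gives $\theta^{k+1}\le\alpha_k$. Hence $\Pr(\alpha_k<x)\le\Gamma_k(\Pr(\theta_i<x))$, which proves \eqref{eq:pointwise}.

Under either monotonicity hypothesis, each $A_k$ is an interval containing zero. Let $u$ be the right side of \eqref{eq:pointwise}, and let $J$ be binomial with parameters $N$ and $1-u$. Let $\nu$ be the first $k$ with $\alpha_k<x$, and put $\nu=N$ if there is none. For $1\le k\le K$,
\[
\Pr(\nu\le k)=\Pr(\alpha_k<x)\le\Gamma_k(u)=\Pr(J\le k).
\]
Since $\nu\in\{1,\dots,K,N\}$, it stochastically dominates $J$. We can therefore couple $J$ with the price sequence so that $J\le\nu$.

List the bidders in order of purchase, with nonbuyers last. Give value $x$ to the first $J$ and value zero to the others, and assign labels by an independent uniform permutation. The values are then i.i.d.\ with $\Pr(\theta_i<x)=u$. A bidder in position $j\le J$ loses only in periods $k<j\le\nu$. In those periods $\alpha_k\ge x$, so $x\in A_k$. By Theorem~\ref{thm:exact}, some beliefs satisfy Assumption~\ref{a:opp}.
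\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moment}]
The right side of \eqref{eq:allx} is nonnegative, so the left side may be replaced by its positive part. Taking expectations and using $\E(x-\theta^{t+1})^+=\int_0^x\Gamma_t(F(v))\,dv$ gives \eqref{eq:moment}.

For the second claim, let $F'$ be any admissible distribution. Under Assumption~\ref{a:bid}, the lowest value is at least $\min_ib_{i,1}/\phi_1$. Thus $\Gamma_{N-1}(F')\le\Gamma_{N-1}(F)$, that is, $F'\le F$. Applying \eqref{eq:moment} to $F'$ with $k=1$, $L=K$ and $x=\bar\theta$ gives
\[
\sum_{t=1}^Kd_t\int_0^{\bar\theta}\Gamma_t(F'(v))\,dv\ \ge\ \bar\theta\phi_1-\E b_1\ =\ \sum_{t=1}^Kd_t\int_0^{\bar\theta}\Gamma_t(F(v))\,dv .
\]
Since $d_K>0$ and each $\Gamma_t$ is strictly increasing, $F'=F$ almost everywhere. Right-continuity gives $F'=F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Let the bidders announce their values at the start, and let each buyer place the only bid in her period. The outcome will be a function of the values, and we set $W_{i,k}=u_i$. Assumptions~\ref{a:belief} and \ref{a:ci} then hold trivially. Outside $\mathcal E$, the strongest remaining bidder buys each object at her full valuation, unless that is below $\Delta$, in which case the object is unsold. Assumptions~\ref{a:bid} and \ref{a:opp} hold there. It remains to specify the outcome on $\mathcal E$.

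\emph{Case (a).} For leading $t$, let $t^-$ be the previous leading period, or zero if there is none. Sell object $t$ to rank $t^-+1$ at price $V_t$. In a period $s$ that is not leading, sell to rank $s+1$ at price $\phi_s\theta^{s+1}$. Since period $K$ is leading, ranks $1,\dots,K$ each buy one object. Assumption~\ref{a:bid} holds because $V_t\le\phi_t\theta^{t+1}$ for leading $t$.

Put $\bar U(x)=\sum_{s=1}^Kd_s(x-\theta^{s+1})^+$. We have $x\phi_k-b_k\le\bar U(x)$ for every $k$ and $x$. Indeed, for leading $k$ the left side is $\sum_{s\ge k}d_s(x-\theta^{s+1})$. For other $k$ it is at most
\[
\bar\phi_k(x-\theta^{k+1})^+\le\sum_{s\ge k}d_s(x-\theta^{s+1})^+ .
\]
The buyer in a leading period $t$ has value $x=\theta^{t^-+1}$ and earns $\sum_{s\ge t}d_s(x-\theta^{s+1})$. This equals $\bar U(x)$, because $x\le\theta^{s+1}$ for $s\le t^-$, $d_s=0$ for $t^-<s<t$, and $x\ge\theta^{s+1}$ for $s\ge t$. A nonbuyer earns $0=\bar U(\theta_i)$. So Assumption~\ref{a:opp} holds for all these bidders. The buyer in a nonleading period $s$ earns zero, and we need $\phi_k\theta^{s+1}\le b_k$ for $k<s$. This is immediate if $k$ is not leading, and is the definition of $\mathcal E$ if it is.

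After a leading period $k$, exactly ranks $1,\dots,k$ have left. The left side of \eqref{eq:floor}, and that of \eqref{eq:individual} for rank $k+1$, both equal $V_k=b_k$.

If qualities weakly decline, the condition defining $\mathcal E$ is vacuous. If they are distinct, then $d_k>0$ for leading $k$. Let $\epsilon$ be the minimum of $d_k/\phi_k$ over such $k$. Since $V_k\ge d_k\theta^{k+1}$, the event $\mathcal E$ contains the nonempty open set on which $\theta^{j+1}<\epsilon\theta^j$ for all $j<N$.

\emph{Case (b).} Sell object $k$ to rank $k$ at $b_k=V_k-(K-k+1)\Delta$. On $\mathcal E$ we have $\Delta\le b_k\le\phi_k\theta^k$. For $k<j\le K+1$, the payoff of rank $j$ exceeds $\theta^j\phi_k-b_k-\Delta$ by
\begin{equation}\label{eq:slack}
\sum_{t=k}^{j-2}d_t(\theta^{t+1}-\theta^j)-(j-k-1)\Delta .
\end{equation}
Each of the $j-k-1$ summands is at least $\Delta$, so this is nonnegative. Ranks beyond $K+1$ have the same payoff as rank $K+1$ and no higher value. Thus Assumption~\ref{a:opp} holds, and the equalities follow as in case (a).
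\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
\emph{Part (a).} Here $V_k=\dots=V_{K-1}=V\equiv d_{K-1}\theta^K+d_K\theta^{K+1}$. We use backward induction on $k$, so assume $\E[V\mid H_t]\le b_t$ for $k<t<K$. For $i\in R_k$ put $\rho_i=\theta_i\phi_k-b_k-u_i$, and let
\[
D=\sum_{i\in R_k}\mathbf 1\{\theta_i\phi_k>b_k\}\,\rho_i .
\]
By \eqref{eq:interim}, $\E[D\mid H_k]\le0$. A bidder omitted from this sum has $\rho_i\le0$, since $u_i\ge0$ by Assumption~\ref{a:bid}. A nonbuyer included in it has $\rho_i>0$. Therefore $D\ge\sum_{i\in B}\rho_i$ for every $B\subseteq R_k$ that contains all later buyers. Let $B$ consist of these buyers and, if object $K$ is unsold, the strongest member of $R_{K-1}$.

For $k<t<K$, the buyer of object $t$ contributes $b_t-b_k$. If the object is unsold, the contribution is $0\ge b_t-b_k$.

Suppose object $K$ is sold to $w$. Assumptions~\ref{a:bid} and \ref{a:opp} give $\theta_w\phi_K\ge b_K\ge\theta_j\phi_K$ for all $j\in R_K$. So $\theta_w\ge\theta^K$ and $b_K\ge d_K\theta^{K+1}$, and
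\[
\rho_w=d_{K-1}\theta_w+b_K-b_k\ge V-b_k .
\]
If object $K$ is unsold, the added bidder contributes at least $\phi_k\theta^K-b_k\ge V-b_k$. In both cases
\[
D\ge V-b_k+\sum_{k<t<K}(b_t-b_k).
\]
Taking expectations and using the induction hypothesis gives $0\ge(K-k)(\E[V\mid H_k]-b_k)$.

\emph{Part (b).} Here $k\le K-2$. Choose $x$ with $1<x<\phi_k/(\phi_k-\phi_K)$, and define $y$ by
\[
y(\phi_k-\phi_{K-1})+x(\phi_{K-1}-\phi_K)=\phi_k .
\]
Then $y>x$. All values and prices below can be rescaled to fit $\Theta$. Consider two profiles, in which unlisted ranks have value zero.
\begin{itemize}
\item Profile I: ranks $1,\dots,K-1$ have value $y$ and rank $K$ has value $x$. Here $V_k=\phi_k$.
\item Profile II: ranks $1,\dots,k$ have value $y$, ranks $k+1,\dots,K$ have value $x$, and rank $K+1$ has value $1$. Here $V_k=x(\phi_k-\phi_K)+\phi_K>\phi_k$.
\end{itemize}
Draw profile II with probability $\epsilon>0$ and profile I otherwise, and assign ranks to labels uniformly. Rank $t$ buys object $t$ with the only bid of the period. The price is $y\phi_t$ for $t<k$, is $\phi_k$ for $t=k$, and is $V_t$ for $t>k$. Values are announced at the start of period $k+1$, and $W_{i,t}=\E[u_i\mid\theta_i,H_t]$.

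Assumptions~\ref{a:bid} and \ref{a:belief} hold. Assumption~\ref{a:opp} holds before period $k$ because no valuation exceeds the price. It holds after period $k$ by \eqref{eq:slack} with $\Delta=0$. In period $k$ it is immediate for values $0$ and $1$. A loser with value $y$ knows that the profile is I, where $b_k=V_k$, so it holds for her by \eqref{eq:slack}. A loser with value $x$ has slack $(\phi_k-\phi_{K-1})(y-x)>0$ in profile I, so her expected slack is positive for small $\epsilon$. The record $H_k$ is independent of which profile was drawn. Hence $\E[V_k\mid H_k]>\phi_k=b_k$.

To make the values i.i.d., let $\pi$ be their joint law above and let $F$ be uniform on $\{0,1,x,y\}$. Draw the vector $\theta$ from $F^N$, and let a public signal appear with probability $\pi(\theta)$. Given the signal, the values have law $\pi$, and we use the play just described. Otherwise, values are announced and each object goes to the strongest remaining bidder at her full valuation.
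\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
We show by induction from the root that
\begin{equation}\label{eq:product}
\Pr(\text{reach }h,\ \theta\in dx)=Q(h)\prod_j\mu_{j,h}(dx_j).
\end{equation}
At the root all factors equal $F$. A move by the auctioneer multiplies \eqref{eq:product} by a constant and changes no factor. If bidder $i$ moves from $h$ to $h'$ with probability $\sigma(h'\mid h,\theta_i)$, only her factor changes, and
\begin{equation}\label{eq:bayes}
Q(h')\,\mu_{i,h'}(dx)=\sigma(h'\mid h,x)\,Q(h)\,\mu_{i,h}(dx).
\end{equation}
Summing over $h'$ gives (C1).

Conversely, suppose (C1) holds. When $i$ moves at $h$, we have $Q(h')\mu_{i,h'}\le Q(h)\mu_{i,h}$, so \eqref{eq:bayes} defines $\sigma$ as a Radon--Nikodym derivative. These derivatives sum to one over $h'$, after a change on a $\mu_{i,h}$-null set. Let the auctioneer move with probabilities $Q(h')/Q(h)$, and draw the values i.i.d.\ from $F$. The same induction gives \eqref{eq:product} with the prescribed $Q$ and $\mu_{i,h}$.
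\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Part (a).} By Lemma~\ref{lem:product}, solutions of (C1) correspond to strategies that generate $Q$ from $F$. Under these strategies, $Q(e)\mu_{i,e}(dx)$ is the joint law of the leaf and $\theta_i$. Condition (C2) therefore says that $\theta_i\in S_i$ almost surely. By Theorem~\ref{thm:exact}, this holds exactly when Assumptions~\ref{a:bid}--\ref{a:opp} hold for some beliefs.

Condition (C3) is \eqref{eq:interim} multiplied by the measure $Q(h)\mu_{i,h}$. It is thus necessary under Assumptions~\ref{a:opp}--\ref{a:belief}. Conversely, given (C1)--(C3), set $W_{i,k}=\E[u_i\mid\theta_i,H_k]$. This has the form \eqref{eq:W} and satisfies Assumptions~\ref{a:opp}--\ref{a:belief}. All conditions are linear in $(F,\mu)$, which gives convexity.

\emph{Part (b).} Let $g(x)$ be the largest point of $G$ not exceeding $x$. Given a solution, replace $F$ and every $\mu_{i,h}$ by its image under $g$. This preserves (C1) by linearity, and it preserves $\Pr(\theta_i\ge x_0)$ because $x_0\in G$. It preserves (C2) because $g$ maps each component of $S_i(e)$ into itself.

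Write $s(x,e)$ for the bracket in (C3). If qualities weakly decline, $s$ is nonincreasing in $x$, since a member of $R_k$ obtains quality at most $\phi_k$. For each $v\in G$ we then have
\[
\sum_eQ(e)\,s(v,e)\,\mu_{i,e}(g^{-1}(v))\ \ge\ \sum_eQ(e)\int_{g^{-1}(v)}s(x,e)\,\mu_{i,e}(dx)\ \ge\ 0 ,
\]
so (C3) is preserved too. Every feasible value of $\Pr(\theta_i\ge x_0)$ is therefore achieved by measures on $G$. Such solutions form a compact polytope, whose image under a linear function is a closed interval.

\emph{Part (c).} Let $M$ be the supremum of $\Pr(\theta_i\ge x_0)$ over the identified set, and let $M_n$ be the value of the $n$th program. The slope of $s(\cdot,e)$ is at most $\bar\phi_1$. Rounding down to the $n$th grid thus lowers $s$ by at most $\bar\phi_1\bar\theta/n$, and the argument of part (b) gives $M_n\ge M$.

Take a subsequence along which $M_n$ tends to $\limsup_n M_n$ and the finitely many optimal measures converge weakly on $\Theta$. The limit satisfies (C1). It satisfies (C2) because each $S_i(e)$ is closed. It satisfies (C3) without the added term, as one sees by integrating against nonnegative continuous functions. By part (a), the limiting $F$ is in the identified set. Since $[x_0,\bar\theta]$ is closed, this $F$ gives it mass at least $\limsup_nM_n$. Hence $M_n\to M$, and the supremum is attained.
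\end{proof}

\end{document}
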